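\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Fix-Free Codes Attain the Huffman Redundancy:\\ Tight Bounds and a Sharp Kraft Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A fix-free code can be decoded instantaneously from either end. Known bounds allow this property to cost a constant number of bits per codeword over the Huffman code. We show that in block coding the cost tends to zero for every stationary ergodic source of positive entropy rate. For a memoryless source of entropy $H$ it is $O(1/n)$ bits per block of $n$ letters. Outside one lattice class it is at most $(\ln 2+o(1))/(nH)$, and this bound is attained.

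These results rest on a Kraft inequality for fix-free codes, with a correction term that depends on the distance of the mean length from the integers. The inequality is always necessary. For concentrated, regular length distributions it is asymptotically sufficient, including the correction term. For a large class of distributions with Kraft sum one it is exactly sufficient.
\end{abstract}

\begin{IEEEkeywords}
Huffman code, fix-free code, redundancy, Kraft inequality, tight bounds.
\end{IEEEkeywords}

\section{Introduction}
Let a source have positive probabilities $p_1,\dots,p_N$, and let $\iota_i=-\log p_i$ be the self-information of its $i$th symbol. Logarithms are to base $2$. A binary code $\cC$ with codeword lengths $l_1,\dots,l_N$ has \emph{average length} $\cL(\cC)=\sum_i p_il_i$. Its \emph{redundancy} is the excess of $\cL(\cC)$ over the entropy $H=\sum_ip_i\iota_i$.

Among prefix-free codes, the redundancy is minimized by the Huffman code \cite{Huffman}, and this minimum is well understood. Gallager \cite{Gallager} bounded it by $\max_ip_i+0.0861$. Mohajer, Pakzad and Kakhbod \cite{MPK} found tight upper and lower bounds when one arbitrary probability is known. Szpankowski \cite{Szp} determined its asymptotic behavior for long blocks from a binary memoryless source. For these codes, Kraft's inequality $\sum_i2^{-l_i}\le1$ says exactly which lengths are available.

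A code is \emph{fix-free} (also bifix, or reversible) if no codeword is a prefix or a suffix of another. Such codes go back to Sch\"utzenberger \cite{Sch} and to Gilbert and Moore \cite{GM}, and they are used for error recovery in video standards \cite{survey}. The price of decoding in both directions is the \emph{penalty}
\[
\Delta:=\min_{\cC\ \text{fix-free}}\cL(\cC)-\cL(\cC_{\rm Huffman}).
\]
It is hard to estimate because no analogue of Kraft's theorem is known.

Ahlswede, Balkenhol and Khachatrian \cite{ABK} proved that a Kraft sum of at most $1/2$ guarantees a fix-free code, which gives $\Delta\le1$. They showed that no constant above $3/4$ has this property, and conjectured that $3/4$ does. Yekhanin \cite{Yek} reached $5/8$. The conjecture was proved for three distinct lengths by Congero and Zeger \cite{CZ}, and Gao and Shan \cite{GS} extended this to all alphabets. The redundancy of optimal fix-free codes was bounded by $2$ in \cite{ABK,YY}, by $4-\log5$ in \cite{Yek}, and by $1$ in \cite{KKG}. Zahabi and Khosravifard \cite{ZK} showed that $\Delta$ is below $0.21$ on average, and at most $0.182$ for almost all sources on a large alphabet.

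A separate line of work concerns \emph{complete} fix-free codes, those with Kraft sum one. For these, $\sum_il_i2^{-l_i}$ must be an integer \cite{Sch}, \cite[Ch.~6]{BPR}. Constructions were given by C\'esari \cite{Ces} and by Gillman and Rivest \cite{GR}, but their length distributions have not been characterized.

In this paper we determine the price of two-way decoding for long blocks. The penalty tends to zero, so the asymptotic results on Huffman redundancy hold for fix-free codes as well. For memoryless sources we give a tight bound on the rate. This does not follow from any universal Kraft constant: a code with Kraft sum $3/4$ has redundancy at least $\log(4/3)\simeq0.415$. We show instead that, for concentrated and regular lengths of size about $L$, the correct constant is $1-(\ln2+o(1))/(2L)$, and we find the threshold for each such distribution. We also prove a converse to the integrality condition for complete codes. We do not settle the $3/4$ conjecture, which also covers short and widely separated lengths.

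Section~\ref{sec:not} fixes the notation and Section~\ref{sec:main} states the results. The constructions and the upper bounds on $\Delta$ are in Section~\ref{sec:up}. The Kraft inequality and the lower bound on $\Delta$ are in Section~\ref{sec:low}. Section~\ref{sec:D} treats $D$-ary codes and Section~\ref{sec:con} concludes.

\section{Notations and Preliminaries}\label{sec:not}
Intervals of lengths or positions consist of integers. We write $\|x\|$ for the distance from $x$ to the nearest integer, and set
\[
\varphi(x):=-(1-\|x\|)\ln(1-\|x\|).
\]
On $0\le x\le1/2$ this function is increasing and concave, with slope at most $1$. Hence $\varphi$ is even, $1$-periodic, $1$-Lipschitz and subadditive. It vanishes exactly at the integers, and its maximum is $(\ln2)/2$.

\begin{definition}
A \emph{profile} is a nonzero, finitely supported sequence $\alpha=(\alpha_l)_{l\ge1}$ of nonnegative reals. A code with $k_l$ words of length $l$ has profile $\alpha_l=k_l2^{-l}$. A profile is \emph{achievable} if some fix-free code has at least $\alpha_l2^l$ words of each length $l$. We write $a$ and $L$ for the least and greatest lengths in the support, and
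\[
s=L-a,\qquad K=\sum_l\alpha_l,\qquad \mu=\frac1K\sum_ll\alpha_l,\qquad m=\lfloor\mu\rfloor .
\]
\end{definition}

If the numbers $\alpha_l2^l$ are integers, deleting words gives a code with exactly an achievable profile. Our sharpest statements require some weight near the mean.

\begin{definition}\label{def:reg}
Let $G$ and $w$ be positive integers, and call a length $l$ \emph{heavy} if $\alpha_l\ge1/(G^2w)$. A profile is \emph{$G$-regular} if, for some $w$, each of the $2w$ intervals
\[
(m+jG,\ m+(j+1)G],\qquad -w\le j<w,
\]
contains a heavy length. It is also \emph{aperiodic} if there is no $d\ge2$ modulo which all heavy lengths in $(m-G,m+G]$ are congruent.
\end{definition}

For example, all translates of a fixed profile with at least two lengths are regular, with one $G$ and with $w=1$. The profiles arising from blocks of $n$ memoryless letters will be regular with $w$ of order $\sqrt n$.

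Throughout, $x=(x_i)_{i\in\mathbb Z}$ is a sequence of independent fair bits. If $F$ is a function of $x$, then $F_i$ is its value on the shifted sequence $(x_{i+j})_j$. The \emph{density} of a shift-invariant property of positions is the probability that position $0$ has it. An occurrence $x_i\cdots x_{j-1}$ of a codeword has \emph{start} $i$ and \emph{end} $j$. A code is fix-free exactly when, in every sequence, distinct occurrences have distinct starts and distinct ends. A fix-free code is therefore a matching of starts to ends. The next lemma lets us construct the matching in place of the code.

\begin{lemma}\label{lem:rule}
Let $\ell(x)\in[a,L]\cup\{\infty\}$ depend on at most $a-2$ consecutive coordinates. Suppose that for every $x$ the finite values $i+\ell_i$ are distinct. Then there is a fix-free code $\cC$ with profile $\Pr(\ell=l)$. For $a<l\le L$, the number of words $y$ of length $l-1$ with $0y,1y,y0,y1\in\cC$ is $2^{l-1}\Pr(\ell_0=\ell_1=l)$.
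\end{lemma}
\begin{IEEEproof}
After a shift, $\ell$ depends only on $x_1,\dots,x_{a-2}$. Let $\cC$ consist of all words $x_0\cdots x_{\ell(x)-1}$ with $\ell(x)$ finite. A codeword of length $l$ starts at $i$ if and only if $\ell_i=l$. So starts are distinct and ends are distinct, and the profile is as stated. For $y=x_1\cdots x_{l-1}$, both $\ell_0$ and $\ell_1$ are functions of $y$. The four words lie in $\cC$ exactly when both equal $l$.
\end{IEEEproof}

\section{Main Results}\label{sec:main}
The first theorem bounds the penalty of any source whose self-information is concentrated.

\begin{theorem}[Vanishing Penalty]\label{th:van}
There is an absolute constant $C$ such that, if $1/M\le\epsilon\le1/2$ and $\Pr(|\iota-M|>\epsilon M)\le\epsilon$, then
\[
\Delta\le C\epsilon\log(1/\epsilon).
\]
In particular, the penalty $\Delta_n$ for blocks of $n$ letters tends to $0$ for every finite-alphabet stationary ergodic source of positive entropy rate.
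\end{theorem}

For memoryless sources we obtain the rate. A source is \emph{dyadic} if its probabilities are powers of $2$.

\begin{theorem}[Tight Bound on the Penalty]\label{th:iid}
Every finite memoryless source of entropy $H>0$ has $\Delta_n=O(1/n)$. Suppose that there is no integer $d\ge2$ such that all ratios of letter probabilities are integer powers of $2^d$. Then
\begin{equation}\label{eq:ub}
\Delta_n\le\frac{\ln2+o(1)}{nH}.
\end{equation}
If the source is also dyadic, then
\begin{equation}\label{eq:dy}
\Delta_n=\frac{2\varphi(nH)+o(1)}{nH}.
\end{equation}
Thus \eqref{eq:ub} is attained by the source $(\frac12,\frac14,\frac14)$ along odd $n$.
\end{theorem}

Both theorems come from the following necessary condition and its converse.

\begin{theorem}[Kraft Inequality for Fix-Free Codes]\label{th:nec}
If a fix-free code has lengths $l_1,\dots,l_N$, all at most the integer $L$, then
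\begin{equation}\label{eq:kraft}
\sum_i2^{-l_i}+\frac1L\,\varphi\Big(\sum_i(L-l_i)2^{-l_i}\Big)\le1 .
\end{equation}
\end{theorem}

\begin{theorem}[Sufficiency]\label{th:suf}
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that every profile with $K\le1-Cs/a$ is achievable.
\item[(b)] For every $G$ there are $C,\rho>0$ such that every $G$-regular profile with $s\le\rho a$ and $K\le1-C/a$ is achievable.
\item[(c)] For every $G$ and $\delta>0$ there is $\rho>0$ such that every aperiodic $G$-regular profile with $s\le\rho a$ and
\[
K+\frac{\varphi(\mu)+\delta}{L}\le1
\]
is achievable.
\end{enumerate}
\end{theorem}

The argument of $\varphi$ in \eqref{eq:kraft} is $K(L-\mu)$. When $1-K\le1/L$, this is within $s/L$ of $L-\mu$. So every fix-free code satisfies $K+(\varphi(\mu)-s/L)/L\le1$, and part (c) is sharp. For instance, take a fixed distribution on the integers whose support is not contained in a residue class modulo any $d\ge2$, and translate it to end at $L$. Its largest achievable multiple is $1-(\varphi(\mu)+o(1))/L$.

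At Kraft sum one the error term can be removed.

\begin{theorem}[Complete Codes]\label{th:com}
For every $G$ there is a constant $C$ with the following property. Let the integers $k_a,\dots,k_L\ge2^{Cs}$ have a $G$-regular profile with $K=1$. Suppose that $m$ is heavy and that $a+2\le m\le L-2$. Then a fix-free code with exactly $k_l$ words of each length $l$ exists if and only if $\sum_llk_l2^{-l}$ is an integer.
\end{theorem}

\section{Upper Bound}\label{sec:up}
We cut the positions into blocks by a local rule and match starts to ends within each block. Convex duality then reduces the target profile to pieces with two lengths. A profile with $s=0$ and $K\le1$ is trivially achievable. So we assume $s\ge1$, which gives $a\le m<L$.

\subsection{Blocks and Tiles}
The blocks come from the window-minimum rule of \cite{SWA,Rob}. The properties we need are proved in Appendix~\ref{app:cut}.

\begin{lemma}\label{lem:cut}
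For integers $B\ge20$ and $1\le g\le B/2$, there is a shift-invariant rule that marks some positions as \emph{cuts}, with the following properties. Whether $i$ is a cut depends only on the $x_j$ with $|j-i|<2B$. Any $B$ consecutive positions contain a cut. The cuts have density at most $10/B$. The cuts followed by another cut within distance $g$ have density at most $18g/B^2$.
\end{lemma}

Fix $B\ge\max\{s,20\}$ such that $W:=a-4B-2\ge2B$, and put $\eta=2^{-W}$. We take $g=1$ unless stated otherwise. Fix also a \emph{phase function} $\chi(x)\in\{0,1\}$ that depends on $x_0,\dots,x_{W-1}$.

Consecutive cuts $i<i'$ bound a \emph{block} $[i,i')$ of \emph{phase} $\chi_i$. All its positions are \emph{usable starts}, except for the last one when $(\chi_i,\chi_{i'})=(1,0)$. If the block has $N$ usable starts, its \emph{ends} are the points of
\[
[\,i+m+\chi_i,\ i+m+\chi_i+N\,).
\]
Since $i+\chi_i+N\le i'+\chi_{i'}$, different blocks have disjoint sets of ends. A \emph{filling} of a block matches some of its usable starts to distinct ends, with all lengths (end minus start) in $[a,L]$.

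The \emph{label} of the block is the word $x_{i-2B}\cdots x_{i+W+B-1}$. It determines that $i$ is a cut, and it determines $i'-i$, $\chi_i$ and $\chi_{i'}$. An \emph{assignment} chooses a filling for each label. Let $\ell$ be the length given to start $0$, or $\infty$ if that start is unmatched. Then $\ell$ depends only on the coordinates in $(-3B,W+B)$, so Lemma~\ref{lem:rule} turns each assignment into a fix-free code. Let $z$ be its profile. For $a<l<L$, let $\pi_l$ be the probability that starts $0$ and $1$ lie in one block and both receive length $l$.

\begin{lemma}\label{lem:round}
Every convex combination of the vectors $(z,\pi)$ of assignments is within $\eta$, in each coordinate, of the vector of a single assignment. This remains true if only fillings that match all usable starts are allowed.
\end{lemma}
\begin{IEEEproof}
By stationarity, $(z,\pi)$ is $2^{-W-3B}$ times the sum, over all labels, of the corresponding counts in the chosen filling. The possible vectors thus form a Minkowski sum in $\mathbb R^{2s}$, with one summand for each label. By the Shapley--Folkman lemma \cite{Starr}, a point of its convex hull is a sum of points from the convex hulls of the summands, all but $2s$ of which lie in the summands themselves. Replace the exceptional ones arbitrarily. Each count lies between $0$ and $B$, so the error is at most $2sB\,2^{-W-3B}\le\eta$.
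\end{IEEEproof}

For $a\le u\le m<v\le L$, the \emph{tile} $(u,v)$ acts on $v-u$ consecutive starts in a block of phase $\chi$. It gives length $v$ to the first $m+\chi-u$ of them and length $u$ to the others. This maps the starts bijectively onto their translate by $m+\chi$. Tiles can therefore be placed side by side, and the average length in each is $m+\chi$.

Given a vector $c=(c_l)_{a\le l\le L}$, the \emph{cost} of a filling is the sum of $c_l$ over the lengths it uses, with multiplicity. Put $A=15G^4$.

\begin{lemma}\label{lem:tile}
Let $c\ge0$ vanish at some $u\le m$ and at some $v>m$. Consider a block with $N$ usable starts.
\begin{enumerate}
\item[(i)] Tiles of total cost $0$ cover all but fewer than $s$ of these starts.
\item[(ii)] If $\alpha$ is $G$-regular, tiles of total cost at most $As\ip c\alpha$ cover all but fewer than $2G$ of them. If $\alpha$ is also aperiodic and $N\ge4G^2$, they can cover all of them.
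\item[(iii)] If $\alpha$ is $G$-regular, $m$ is heavy and the phase is $0$, then a filling of cost at most $As\ip c\alpha$ matches all of them.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Place as many tiles $(u,v)$ as will fit. This proves (i).

For (ii), let $c_*$ be the sum of $c_l$ over the heavy lengths, so that $c_*\le G^2w\ip c\alpha$. For $1\le j\le w$, choose heavy lengths $u_j$ and $v_j$ in the $j$th interval of Definition~\ref{def:reg} to the left and to the right, respectively. These are $2w$ distinct lengths, so $w\le s$. The tile $(u_j,v_j)$ has size less than $2jG$. It costs at most $b_j:=c_{u_j}+c_{v_j}$ per start, and $\sum_jb_j\le c_*$.

On the starts left by (i), place as many copies as will fit of the tile with least $b_j$. This costs at most $sc_*/w$ and leaves $r<2wG$ starts. While $r\ge2G$, put $J=\lfloor r/(2G)\rfloor$ and do the same with the least $b_j$ among $J/2<j\le J$. Since $r<4GJ$, this step costs at most
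\[
r\cdot\frac2J\sum_{J/2<j\le J}b_j\le8G\sum_{J/2<j\le J}b_j .
\]
The tile is smaller than $r$, so fewer than $r/2$ starts remain, and the next $J$ is at most $J/2$. The ranges of $j$ in different steps are thus disjoint. In the end fewer than $2G$ starts remain, and the total cost is at most $(s/w+8G)c_*\le9G^3s\ip c\alpha$.

In the aperiodic case, first set aside $4G^2$ starts. The final remainder then lies between $4G^2$ and $6G^2$. The tiles formed from heavy lengths in $(m-G,m+G]$ have sizes below $2G$ with greatest common divisor $1$. By Schur's bound \cite{Brauer}, every integer at least $4G^2$ is a sum of such sizes. Covering the remainder costs at most $6G^2c_*\le6G^4s\ip c\alpha$.

For (iii), give length $m$ to the fewer than $2G$ remaining starts. This costs at most $2Gc_*$.
\end{IEEEproof}

\subsection{Achievable Profiles}
A fractional mean requires both phases, and changes of phase waste starts. The next lemma, proved in Appendix~\ref{app:phase}, bounds this waste. Let $Q_j$ be the density of usable starts in blocks of phase $j$.

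\begin{lemma}\label{lem:phase}
There are absolute constants $C_0$ and $W_0$ with the following property. If $W\ge\max\{W_0,40B\}$ and $q_0,q_1\ge0$ satisfy
\begin{equation}\label{eq:phase}
1-q_0-q_1\ge\frac{\varphi(\min\{q_0,q_1\})}{W}+C_0\,\frac{B+\log W}{W^2},
\end{equation}
then some phase function has $Q_0\ge q_0$ and $Q_1\ge q_1$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:suf}]
In each part we will choose $B$ and a number $\xi$ with the following property. For every phase function and every $c$ as in Lemma~\ref{lem:tile}, some assignment made of tiles has $\ip cz\le\ip c\alpha$, and its unmatched usable starts have density at most $\xi$. Put
\[
\theta=\mu-m,\quad \zeta=(s+1)^2\eta,\quad q_0=K(1-\theta)+\xi+\zeta,\quad q_1=K\theta+\xi+\zeta .
\]
We first show that $\alpha$ is achievable if these numbers satisfy \eqref{eq:phase}.

Take the phase function of Lemma~\ref{lem:phase}, and let $y\ge0$ be any vector on $[a,L]$. Its least concave majorant is affine between $m$ and $m+1$. Extend that piece to an affine function $Y\ge y$. Then $c=Y-y$ is nonnegative and vanishes at some $u\le m$ and some $v>m$. Take the assignment for this $c$. A tile of phase $j$ has average length $m+j$, and $Y(m),Y(m+1)\ge0$. Hence
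\begin{align*}
\ip Yz&\ge(Q_0-\xi)Y(m)+(Q_1-\xi)Y(m+1)\\
&\ge\ip Y\alpha+\zeta\big(Y(m)+Y(m+1)\big).
\end{align*}
Also $y_l\le Y(l)\le s(Y(m)+Y(m+1))$ on $[a,L]$. Subtracting $\ip cz\le\ip c\alpha$ gives
\[
\ip yz\ge\ip y{\alpha+\eta\mathbf 1}.
\]
Since $y\ge0$ was arbitrary, the separation theorem gives a convex combination of profiles of assignments that dominates $\alpha+\eta\mathbf 1$. By Lemma~\ref{lem:round}, a single assignment dominates $\alpha$.

It remains to choose the parameters. Since $s\ge1$ and $K>0$, taking $C$ large in (a), or $\rho$ small in (b) and (c), makes both $a$ and $a/s$ as large as we wish. The number $\zeta$ is then exponentially small in $a$.

\emph{Part (a).} Take $B=\lfloor a/50\rfloor$, so that the right side of \eqref{eq:phase} is $O(1/a)$. By Lemmas~\ref{lem:cut} and~\ref{lem:tile}(i), we may take $\xi=10s/B=O(s/a)$. So \eqref{eq:phase} holds when $C$ is large.

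\emph{Part (b).} Take the same $B$. Lemma~\ref{lem:tile}(ii) gives $\ip cz\le(10As/B)\ip c\alpha\le\ip c\alpha$ for small $\rho$. Here $\xi=20G/B$, so \eqref{eq:phase} holds when $C$ is large in terms of $G$.

\emph{Part (c).} Take $B=\lfloor\epsilon a\rfloor$ for a small fixed $\epsilon$, and take $g=4G^2$. Below, $o(1)$ refers to $\rho\to0$. The cost bound holds as in (b). Usable starts are now lost only in blocks of size at most $4G^2$, so we may take $\xi=288G^4/B^2=o(1/a)$. If $1-K\ge1/a$, then \eqref{eq:phase} holds because $\varphi<0.35$. Otherwise $\min\{q_0,q_1\}=\|\mu\|+o(1)$, and \eqref{eq:phase} reads
\[
1-K\ge\frac{\varphi(\mu)+O(\epsilon)+o(1)}{L}.
\]
This follows from the hypothesis if first $\epsilon$ and then $\rho$ are chosen small enough.
\end{IEEEproof}

\subsection{Complete Codes}
At Kraft sum one there is no room for rounding errors. We remove them with the simplest of the classical internal transformations \cite{Ces,BPR}.

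Let $y$ be a nonconstant word of length $l-1$ such that the four words $0y,1y,y0,y1$ lie in a fix-free code. These words are distinct. A \emph{switch} at level $l$ replaces them by $y,0y0,0y1,1y0,1y1$. At each occurrence $[i,j)$ of $y$, it replaces the occurrences $[i-1,j)$ and $[i,j+1)$ by $[i,j)$ and $[i-1,j+1)$. The starts and ends do not change, so the code stays fix-free. The profile changes by $2^{-(l-1)}d_l$, where $d_l=e_{l-1}-2e_l+e_{l+1}$ and the $e_l$ are unit vectors.

A word takes part in at most two possible switches. So a switch destroys at most four others at its own level, and none at other levels.

\begin{IEEEproof}[Proof of Theorem~\ref{th:com}]
Necessity is classical, and is the case $K=1$ of \eqref{eq:kraft}. Conversely, let $\mu=m$. Take $\chi\equiv0$ and $B=20As$. Since $2^a\ge k_a\ge2^{Cs}$, we have $W\ge2B$ for large $C$. Allow only fillings that match every start. Then every assignment has a profile of sum $1$ and mean $m$.

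\emph{Step 1: every $\beta\ge\alpha/2$ on $[a,L]$ with sum $1$ and mean $m$ is a convex combination of such profiles.} By separation, it suffices to find, for each real vector $c$, an assignment with $\ip cz\le\ip c\beta$. Subtracting an affine function from $c$ changes both sides equally. So we may assume that $c$ is as in Lemma~\ref{lem:tile}. Part (iii) of that lemma gives
\[
\ip cz\le\frac{10As}{B}\ip c\alpha=\tfrac12\ip c\alpha\le\ip c\beta .
\]

\emph{Step 2: for each $a<l<L$, some assignment has $\pi_l\ge1/(2B)$.} In each block of size at least $s$, place one tile $(m-2,l)$ if $l>m$, one tile $(l,m+2)$ if $l<m$, and no tile if $l=m$. Give length $m$ to all other starts. Each such block has two consecutive starts of length $l$. The smaller blocks cover a density of at most $10s/B\le1/2$. So the cuts that begin the larger blocks have density at least $1/(2B)$. Call the resulting profile $z^{(l)}$.

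\emph{Step 3: approximation.} Sums over $l$ now run over $a<l<L$. Put $\sigma=s^2\eta$ and $\gamma=26B\sigma$, and let
\[
\alpha'=\alpha-\sigma\sum_ld_l,\qquad \beta=\frac{\alpha'-\gamma\sum_lz^{(l)}}{1-(s-1)\gamma}.
\]
The entries of $\sum_ld_l$ have absolute value at most $1$. Every entry of $\alpha$ on $[a,L]$ is at least $2^{(C-1)s-a}$, while $\eta=2^{4B+2-a}$. So for large $C$, these entries are at least $2(\sigma+s\gamma)$. Hence $\beta\ge\alpha/2$, and Step~1 applies to $\beta$.

It follows that $\alpha'$ is the profile of a convex combination of assignments in which every $\pi_l$ is at least $\gamma/(2B)=13\sigma$. Lemma~\ref{lem:round} gives a code whose profile $\alpha^*$ is within $\eta$ of $\alpha'$. By Lemma~\ref{lem:rule}, the number of possible switches at level $l$ in this code is at least
\[
2^{l-1}(13\sigma-\eta)-2\ge10\sigma2^{l-1}.
\]

\emph{Step 4: correction.} The vector $\alpha-\alpha^*$ has zero sum and zero first moment. Therefore
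\[
\alpha-\alpha^*=\sum_lt_ld_l,\qquad t_l=\sum_{j<l}(l-j)(\alpha_j-\alpha^*_j).
\]
The formula shows that $2^{l-1}t_l$ is an integer. With $\alpha'$ in place of $\alpha^*$ it would give $\sigma$. So $|t_l-\sigma|\le s^2\eta=\sigma$, that is, $0\le t_l\le2\sigma$. We can therefore perform $2^{l-1}t_l$ switches at each level $l$. The resulting code has profile exactly $\alpha$.
\end{IEEEproof}

\subsection{From Profiles to Sources}
Let $p_{\max}\le1/4$ be the largest source probability, and fix a target Kraft sum $\kappa_0$ with $3/4\le\kappa_0<1$. For a real $\lambda$ between $1$ and $4$, choose integers $l_i$ with
\begin{equation}\label{eq:len}
\lambda/2\le p_i2^{l_i}\le\lambda .
\end{equation}
Then $|l_i-\iota_i|\le2$ and $p_i/4\le2^{-l_i}\le2p_i$.

Start at $\lambda=1$ with the smallest choices, and increase $\lambda$. Whenever some symbols have two choices, lengthen them one at a time, the least probable first. The Kraft sum $\kappa$ falls from at least $1$ to at most $1/2$, in steps of at most $p_{\max}$. Stop as soon as $\kappa\le\kappa_0$. Then $\kappa\ge\kappa_0-p_{\max}$.

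\begin{lemma}\label{lem:src}
Declare a set of symbols of probability $\tau\le1/4$ \emph{atypical}, and let $\alpha$ be the profile of the lengths $l_i$ of the other symbols. Let $r$ be an integer with $1\le r<a/2$. If $\tilde\alpha_l=(1-2^{-r})^{-2}\alpha_{l+2r}$ is achievable, then
\[
\Delta\le2(1-\kappa)/\kappa+2r\tau .
\]
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:len}, $l_i$ minimizes $p_il+\lambda2^{-l}$ over the integers $l$. Comparing with the Huffman lengths gives $\sum_ip_il_i\le\cL(\cC_{\rm Huffman})+\lambda(1-\kappa)$. Also $\lambda\kappa\le2$ by \eqref{eq:len}.

Take a code achieving $\tilde\alpha$, and form all words $ycy'$ where $c$ is a codeword and $y,y'$ are nonzero words of length $r$. They form a fix-free code that achieves $\alpha$. The atypical lengths have Kraft sum at most $2\tau\le1/2$, so they are the lengths of a fix-free code \cite{ABK}. Attach $0^r$ to both sides of its words. The two families differ in their first $r$ letters and in their last $r$ letters, so their union is fix-free. The average length is $\sum_ip_il_i+2r\tau$.
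\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:van}]
Since $\Delta\le1$, we may assume that $\epsilon$ is small, and hence that $M$ is large. Call symbol $i$ atypical if $|\iota_i-M|>\epsilon M$. Then $\tau\le\epsilon$ and $p_{\max}\le\max\{\epsilon,2^{-M/2}\}=\epsilon$. Take $r=\lceil\log(1/\epsilon)\rceil$. The lengths in $\tilde\alpha$ are at least $M/2$ and differ by at most $2\epsilon M+4\le6\epsilon M$.

With $C$ from Theorem~\ref{th:suf}(a), take $\kappa_0=(1-\epsilon)^2(1-12C\epsilon)$. Then $\tilde\alpha$ is achievable, and Lemma~\ref{lem:src} gives the bound. The last assertion follows from the Shannon--McMillan theorem, with $M$ equal to $n$ times the entropy rate.
\end{IEEEproof}

\begin{remark}
By \cite{Gallager}, optimal fix-free block codes for these ergodic sources have redundancy at most $0.0861+o(1)$. By \cite{Szp}, the redundancy tends to $3/2-1/\ln2\simeq0.057$ for a binary memoryless source with $\log(p_1/p_2)$ irrational.

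For a source drawn uniformly from the simplex on $N$ symbols, $\E\sum_ip_i^2=2/(N+1)$. The expected value of $\Pr(|\iota-\log N|>t)$ is therefore at most $3\cdot2^{-t}$. By Theorem~\ref{th:van}, the average penalty tends to zero as $N\to\infty$. So for large alphabets the constants $0.21$ and $0.182$ of \cite{ZK} can be replaced by $o(1)$.
\end{remark}

Now consider blocks of $n$ letters from a memoryless source. Put $t=n^{2/3}$ and $r=\lceil2\log n\rceil$, and call a source block atypical if $|\iota-nH|>t$. By Hoeffding's inequality, $\tau$ decays faster than any power of $n$, and so does $p_{\max}$. All lengths in $\tilde\alpha$ are $nH+O(t)$. Appendix~\ref{app:reg} proves the following.

\begin{lemma}\label{lem:reg}
For a nonuniform memoryless source there is a $G$ such that $\tilde\alpha$ is $G$-regular for all large $n$, uniformly in $\kappa_0$. Under the condition on ratios in Theorem~\ref{th:iid}, it is also aperiodic.
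\end{lemma}

\begin{IEEEproof}[Proof of the upper bounds in Theorem~\ref{th:iid}]
Take
\[
\kappa_0=(1-2^{-r})^2\Big(1-\frac{\psi}{nH}\Big)
\]
with $\psi>0$ bounded. The sum of $\tilde\alpha$ is then at most $1-\psi/(nH)$. If $\tilde\alpha$ is achievable, Lemma~\ref{lem:src} gives $\Delta_n\le(2\psi+o(1))/(nH)$.

A large constant $\psi$ always works. This follows from Theorem~\ref{th:suf}(b), or from Theorem~\ref{th:suf}(a) for a uniform source, where $s\le1$. Under the condition on ratios, Theorem~\ref{th:suf}(c) allows $\psi=(\ln2)/2+2\delta$ for every $\delta>0$. This proves \eqref{eq:ub}.

For a dyadic source, the choice of lengths stops at $\lambda=2$, with $l_i\in\{\iota_i,\iota_i+1\}$. The symbols with $l_i=\iota_i+1$ have probability $2(1-\kappa)=O(1/n)$. So the mean of $\tilde\alpha$ is $nH-2r+O(t/n)$, and we may take $\psi=\varphi(nH)+2\delta$. This gives the upper bound in \eqref{eq:dy}.
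\end{IEEEproof}

\section{Lower Bound}\label{sec:low}
The construction lost Kraft sum at changes of phase. We now show that every fix-free code suffers this loss. The induction in the next proof is the one behind the Lov\'asz local lemma \cite{EL,Shearer}.

\begin{lemma}\label{lem:sw}
If $Y\in\{0,1\}$ depends on $W\ge1$ consecutive coordinates of $x$, then
\[
\Pr(Y_0=0,\ Y_1=1)\ge\frac{\varphi(\E Y)}{W+1}.
\]
\end{lemma}
\begin{IEEEproof}
Call the left side $\omega$, and let $q=\max\{\E Y,1-\E Y\}$. We may assume $q<1$. Let $E_i$ be the event $\{Y_i=0,Y_{i+1}=1\}$. Let $u_j$ be the probability that none of $E_0,\dots,E_{j-1}$ occurs, with $u_j=1$ for $j\le0$. The event $E_j$ is independent of $(E_0,\dots,E_{j-W-1})$, so
\[
u_{j+1}\ge u_j-\omega u_{j-W}.
\]
Suppose that $\omega\le b^W(1-b)$ for some $0<b<1$. Then $u_{j+1}\ge bu_j$ for all $j$. This follows by induction, because the earlier cases give $u_{j-W}\le b^{-W}u_j$.

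If none of $E_0,\dots,E_{jW-1}$ occurs, the independent bits $Y_0,Y_W,\dots,Y_{jW}$ form one of the $j+2$ nonincreasing sequences. Therefore
\[
b^{jW}\le u_{jW}\le(j+2)q^{j+1},
\]
and letting $j\to\infty$ gives $b^W\le q$.

Thus $\omega>b^W(1-b)$ whenever $q^{1/W}<b<1$. Let $b$ decrease to $q^{1/W}$ and use $1-e^{-y}\ge y/(1+y)$. This gives
\[
\omega\ge q(1-q^{1/W})\ge\frac{-q\ln q}{W-\ln q}\ge\frac{\varphi(\E Y)}{W+1}.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:nec}]
The case $L=1$ is trivial. Otherwise let $X$ be the number of occurrences of codewords inside $x_0\cdots x_{L-2}$. (Then $L-X$ is the classical number of parses of this word \cite{BPR}.) We have $\E X=\sum_i(L-l_i)2^{-l_i}$.

Let $f$ and $f'$ be the numbers of codewords that are, respectively, a prefix and a suffix of $x_0\cdots x_{L-1}$. Both are $0$ or $1$, and $\E f=K$. Counting the occurrences in this word in two ways gives $X_0+f'=X_1+f$. So $X_1>X_0$ forces $f=0$ and $X_1=X_0+1$.

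Apply Lemma~\ref{lem:sw} to the indicator of $X\ge j$ for each $j\ge1$, and use the subadditivity of $\varphi$:
\[
1-K\ge\sum_{j\ge1}\Pr(X_0<j\le X_1)\ge\frac1L\sum_{j\ge1}\varphi\big(\Pr(X\ge j)\big)\ge\frac{\varphi(\E X)}L .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bound in \eqref{eq:dy}]
Let $l_i$ now be the lengths of an optimal fix-free code, and put $j_i=l_i-\iota_i$, an integer. The Huffman redundancy is zero, so $\Delta_n=\sum_ip_ij_i$. We already know that this is $O(1/n)$.

\emph{Keep} a symbol if it is typical and $-t\le j_i\le1$. Let $K'$ be the Kraft sum of the kept words, and let $P$ be the probability of the other symbols. Then
\begin{equation}\label{eq:def}
1-K'=P+\sum_{\rm kept}p_i(1-2^{-j_i}).
\end{equation}
By Kraft's inequality, the symbols with $j_i<-t$ have probability at most $2^{-t}$. Together with the atypical symbols they have probability $o(n^{-2})$, and always $j_i\ge-\iota_i\ge-O(n)$. All other discarded symbols have $j_i\ge2$. So the discarded symbols contribute at least $2P-o(1/n)$ to $\Delta_n$. With \eqref{eq:def}, this gives
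\begin{equation}\label{eq:low}
\Delta_n+o(1/n)\ge2(1-K')+\sum_{\rm kept}p_i\big(j_i-2+2^{1-j_i}\big).
\end{equation}
The last bracket is zero for $j_i\in\{0,1\}$, and at least $2^{-j_i-1}$ for $j_i<0$.

It follows that $1-K'=O(1/n)$, and that the kept words with $j_i<0$ have Kraft sum $O(1/n)$. By \eqref{eq:def}, both $P$ and the probability of the kept symbols with $j_i=1$ are then $O(1/n)$.

Put $L=\lfloor nH+t\rfloor+1$. All kept lengths satisfy $0\le L-l_i=O(t)$, so
\[
\sum_{\rm kept}(L-l_i)2^{-l_i}=\sum_{\rm typical}p_i(L-\iota_i)+O(t/n)=L-nH+o(1).
\]
Theorem~\ref{th:nec}, applied to the kept words, gives $1-K'\ge(\varphi(nH)-o(1))/L$. Substituting this in \eqref{eq:low} completes the proof of Theorem~\ref{th:iid}.
\end{IEEEproof}

\section{Extension to $D$-ary Codes}\label{sec:D}
For a code alphabet of size $D$, define profiles by $\alpha_l=k_lD^{-l}$. The correction term does not depend on $D$.

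\begin{theorem}
Theorems~\ref{th:nec} and~\ref{th:suf} hold for $D$-ary codes, with $D^{-l}$ in place of $2^{-l}$, with the same $\varphi$, and with constants that may depend on $D$.
\end{theorem}
\begin{IEEEproof}
Let the $x_i$ be uniform on $D$ letters. The proof of Theorem~\ref{th:nec} and the first part of Lemma~\ref{lem:rule} are unchanged. In Lemmas~\ref{lem:cut} and~\ref{lem:round}, the probabilities of equal keys and of individual labels only decrease. In Appendix~\ref{app:phase}, take $h=\lceil\log_Dk\rceil+1$. The set $\mathcal U$ then has probability at least $1/(2D^4k)$, which suffices. No other step of the proof of Theorem~\ref{th:suf} involves the alphabet.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}
We treated a fix-free code as a local matching of starts to ends in a random sequence. For concentrated, regular and aperiodic lengths, the only obstruction of order $1/L$ beyond Kraft's inequality is a non-integer mean length. It costs $(\varphi(\mu)+o(1))/L$ in Kraft sum. As a result, fix-free block codes have asymptotically the same redundancy as Huffman codes, and \eqref{eq:ub} is a tight bound on the difference. Short or widely separated lengths, and with them the $3/4$ conjecture, need other methods.

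\appendices
\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}
The \emph{key} at $i$ is the word $x_i\cdots x_{i+B-1}$. Given a total order on keys, call $i$ a cut if it is the leftmost position with the least key in some window of $B$ consecutive positions. The first two properties are immediate.

Choose the order uniformly at random. Two given positions have equal keys with probability $2^{-B}$, even if the keys overlap. So the keys in $(-B,2B)$ are distinct, except with probability at most $\frac92B^22^{-B}\le B^{-2}$. When they are distinct, their relative order is uniform. Put $b=\lfloor B/2\rfloor$.

A cut at $0$ has the least key in $[-b,0]$ or in $[0,b]$. So the expected density of cuts is at most $2/(b+1)+B^{-2}\le5/B$.

Suppose that $0$ and $j$ are both cuts, where $1\le j\le g$, and that $j$ has the smaller key. A window in which $0$ is least must miss $j$, so it contains $[-b,0]$. Thus $j$ is first and $0$ is second in the order on $[-b,0]\cup\{j\}$. This has probability $1/((b+2)(b+1))\le4/B^2$. The other case is symmetric. So the expected density of cuts with another cut within distance $g$ to the right is at most $9g/B^2$.

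Divide each density by its bound and add. The sum has expectation at most $2$, so for some order each density is at most twice its bound. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:phase}}\label{app:phase}
Let $q=q_j\le1/2$ be the smaller of $q_0$ and $q_1$. Put $k=\lceil4\log W\rceil$, $h=\lceil\log k\rceil+1$ and $W'=W-k+1$.

Following Gilbert \cite{Gil}, let $\mathcal U$ be the set of words $0^h1y1$ of length $k$ in which $y$ does not contain $0^h$. No two occurrences of such words can overlap. A random word of length $k$ lies in $\mathcal U$ with probability at least $2^{-h-2}(1-k2^{-h})\ge1/(32k)$.

For $U\subseteq\mathcal U$, put $p=|U|2^{-k}$. Let $\chi=j$ if $x_0\cdots x_{W-1}$ contains a word of $U$, and let $\chi=1-j$ otherwise. Let $u_i$ be the probability that no word of $U$ starts at any of $i$ given consecutive positions, with $u_i=1$ for $i\le0$. Since occurrences cannot overlap,
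\[
u_i-u_{i+1}=pu_{i-k+1}\ge pu_i\qquad(i\ge0).
\]
So $u:=u_{W'}=\Pr(\chi\ne j)$ satisfies $u\le e^{-pW'}$. By stationarity, the two kinds of change of phase have the same probability $\omega=u_{W'}-u_{W'+1}$. We have $\omega\le p$, and
\begin{equation}\label{eq:om}
\omega\le p(u+kp)\le\frac{-u\ln u}{W'}+kp^2 .
\end{equation}

A block with an unusable start contains a position $i$ with $(\chi_i,\chi_{i+1})=(1,0)$. Hence $Q_0+Q_1\ge1-\omega$. If $\chi_{-B}=\dots=\chi_B$, then $0$ is usable and its block has phase $\chi_0$. Hence $|Q_j-(1-u)|\le4Bp$.

Starting from the empty set, add words to $U$ one at a time, and stop as soon as $Q_j\ge q$. For large $W$ this happens with $p\le1.1/W$. Indeed, when $p$ first reaches $1/W'$, we have $Q_j\ge1-e^{-1}-0.11>1/2$.

Each new word changes $Q_j$ by at most $(W+2B)2^{-k}\le2W^{-3}$. So at the end $q\le Q_j\le q+2W^{-3}$. Consequently $u=1-q+O(B/W)$ and $u>1/3$. Now \eqref{eq:om} gives
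\[
\omega\le\frac{\varphi(q)}W+O\Big(\frac{B+\log W}{W^2}\Big).
\]
For a suitable $C_0$, condition \eqref{eq:phase} yields $Q_{1-j}\ge1-\omega-Q_j\ge q_{1-j}$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:reg}}\label{app:reg}
Translating a profile, or multiplying it by a factor at least $1$, preserves both properties. So it suffices to treat $\alpha$. For large $n$ we have $K\ge1/2$. Therefore $|\mu-nH|\le4(\E|\iota-nH|+2)=O(\sqrt n)$.

Let $h$ be the maximal lattice span of the self-information of one letter, with $h=0$ in the nonlattice case. We use the local limit theorems for sums with positive finite variance \cite{GK,Stone}. They give a constant $b>0$ such that the following holds for large $n$, within distance $3\sqrt n$ of $m$. If $h=0$, then $\iota$ falls in each open real interval of length $1$ with probability at least $b/\sqrt n$. If $h>0$, then $\iota$ equals each point $y$ of its lattice with probability at least $b/\sqrt n$.

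Take a large constant $G$ and $w=\lceil\sqrt n/G\rceil$. Every length with $\alpha_l\ge b/(8\sqrt n)$ is then heavy. For large $n$, the intervals of Definition~\ref{def:reg} lie within distance $2\sqrt n$ of $m$.

If $h=0$, the symbols with $l<\iota+\log\lambda<l+1$ receive length $l$. Since $2^{-l_i}\ge p_i/4$, every length in those intervals is heavy, and both claims follow.

If $h>0$, the symbols with $\iota=y$ receive at most two lengths. One of them, $l(y)$, takes at least half of their probability and so is heavy. By \eqref{eq:len},
\begin{equation}\label{eq:ly}
\log\lambda-1\le l(y)-y\le\log\lambda .
\end{equation}
This gives regularity once $G\ge h+5$.

The condition on ratios says that $h$ is not an integer greater than $1$. Suppose first that $h$ is not an integer. By \eqref{eq:ly}, each difference $l(y+h)-l(y)$ is $\lfloor h\rfloor$ or $\lceil h\rceil$. If $l(y),l(y+h),\dots,l(y+Jh)$ are all congruent modulo some $d\ge2$, these differences must all be equal. Then \eqref{eq:ly} gives $J\|h\|\le1$. So $\alpha$ is aperiodic once $G$ is large.

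Finally, let $h=1$. All symbols then have two choices at the same values of $\lambda$, and the least probable are lengthened first. So $l(y)-y$ is monotone in $y$ and takes at most two values. Among any three consecutive lattice points, two therefore have heavy lengths that differ by $1$. \hfill$\blacksquare$

\end{document}
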